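# Integral Riemann–Roch in twisted K-theory, with optimal denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Riemann–Roch theorem of Carey and Wang in twisted K-theory is an identity in real cohomology. We prove it integrally, without discarding torsion, and with the smallest possible denominators. For torsion twists the identity holds in ordinary integral cohomology and involves the classical Â-polynomials. For arbitrary twists it holds in a twisted form of integral cohomology, obtained by refining Adams's integral Chern character to a map of $E_\infty$-rings.

## 1. Introduction

### Known results

Let $f:X\to Y$ be a smooth map of oriented manifolds, of even relative dimension. Carey and Wang [CW, Theorem 5.3] prove that
$$\mathrm{Ch}(f_!a)\,\hat A(Y)=f_*\big(\mathrm{Ch}(a)\,\hat A(X)\big)\quad\text{in }H^{ev}(Y;\mathbb R) \tag{1}$$
for $a\in K^0(X,o_X)$, where $o_X$ is the twist $W_3(X)$. For general twists there is a formula in twisted de Rham cohomology [CMW], [CW, §5]. Index theorems for projective families are proved in [MMS] and [BG]. All these cohomological formulae lose torsion. (An "integral version" for embeddings with Hermitian normal bundle is mentioned in [CMW, Remark 4.3], but the twisted Chern character there has values in de Rham cohomology.)

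Without twists, integral results are known. Put
$$m(r)=\prod_p p^{\lfloor r/(p-1)\rfloor}.$$
Adams [A] showed that $m(r)$ is the denominator of the $r$-th component of the Chern character on connective K-theory. Pappas [P] proved that Grothendieck–Riemann–Roch holds in integral Chow groups, in characteristic zero, once these denominators are cleared. Such results do not follow from their rational versions. For example, Madsen [Ma] disproved Akita's conjectured integral formula for surface bundles.

I know of no earlier Riemann–Roch theorem in integral cohomology for nontrivial twists. This paper proves one for every twist and determines the optimal denominators.

### Results

Write $ku$ for connective K-theory, with $\pi_*ku=\mathbb Z[u]$. For every twist $\alpha$ we have $ku^q(X,\alpha)=K^q(X,\alpha)$ when $q\le1$, so statements about $ku$ include both $K^0$ and $K^1$.

Fix $n\ge1$ and define
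$$D_r=\operatorname{lcm}\big(m(r),\,n^r r!\big),\qquad \Lambda_n=\bigoplus_{r\ge0}\mathbb Z\,e_r\subset\mathbb Q[u],\qquad e_r=u^r/D_r .$$
The $p$-part of $D_r$ is that of $n^rr!$ if $p\mid n$, and that of $m(r)$ otherwise. Hence $D_iD_j\mid D_{i+j}$, and $\Lambda_n$ is a ring. We write $\Lambda=\Lambda_1$. Cohomology with these coefficients is ordinary integral cohomology, with all its torsion:
$$H^q(X;\Lambda_n)=\prod_{r\ge0}H^{q+2r}(X;\mathbb Z)\,e_r .$$

A *flat twist of level $n$* is a map $\xi:X\to K(\mathbb Z/n,2)$. It twists K-theory through its Bockstein $\beta\xi$, and every torsion class in $H^3(X;\mathbb Z)$ arises in this way. It has a rational Chern character $\mathrm{Ch}(a)=\sum_r\mathrm{Ch}_r(a)u^r$, recalled in §2.

For an oriented virtual bundle $V$, let $o(V)$ be the twist $W_3(V)$. If $n$ is even, then $o(V)=\beta w(V)$ with $w(V)=\frac n2w_2(V)$.

Throughout, $f:X\to Y$ is a smooth map of any relative dimension $d=\dim X-\dim Y$, with $T_f=TX-f^*TY$ oriented. Classes that are pushed forward have compact support.

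**Theorem A (torsion twists).**

1. For flat twists of level $n$ there is a natural, stable, multiplicative lift of $\mathrm{Ch}$,
$$\mathrm{ch}=\sum_r s_r\,e_r:\ ku^q(X,\beta\xi)\longrightarrow H^q(X;\Lambda_n).$$
2. Let $n$ be even. The series $\hat A=\sum_k\hat A_k(p_1,\dots,p_k)u^{2k}$ has coefficients in $\Lambda_n$, so it can be evaluated on integral Pontryagin classes. For every flat twist $\xi$ on $Y$ and every $a\in ku^q\big(X,\beta(f^*\xi+w(T_f))\big)$,
$$\mathrm{ch}(f_!a)=f_*\big(\mathrm{ch}(a)\,\hat A(T_f)\big)\quad\text{in }H^{q-d}(Y;\Lambda_n).$$
If $X$ and $Y$ are oriented, then also $\mathrm{ch}(f_!a)\hat A(Y)=f_*(\mathrm{ch}(a)\hat A(X))$ in this group.
3. The denominators are optimal, even modulo torsion. The number $D_r$ is the least positive integer that makes $\mathrm{Ch}_r(a)$ integral for all $X,\xi,q,a$. For $n$ even, it is also the least that makes the degree-$2r$ part of $\mathrm{Ch}(a)\hat A(T_f)$ integral for all $f,\xi$ and all $a$ in $K^0$.

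A twist of odd level $n$ also has level $2n$, so part 2 covers every torsion twist. Formula (1) is the image in real cohomology of the case $n=2$, $\xi=w_2(Y)$.

To make part 2 explicit, let $a\in K^0$ and $d=2\delta\ge0$, and let $y=u^{-\delta}f_!a\in K^0(Y,\beta\xi)$ be the usual push-forward. Let $A_k=D_{2k}\hat A_k$, an integer polynomial in the Pontryagin classes. Comparing coefficients of $e_{r+\delta}$ gives
$$\frac{D_{r+\delta}}{D_r}\,s_r(y)=f_*\sum_{i+2k=r+\delta}\frac{D_{r+\delta}}{D_iD_{2k}}\,s_i(a)\,A_k(T_f)\quad\text{in }H^{2r}(Y;\mathbb Z). \tag{2}$$
For $n=2$ the numbers $D_r$ are $1,2,24,48,5760,\dots$. For instance, every bundle of closed oriented 4-manifolds satisfies $24\,s_1(y)=f_*\big(s_3(a)-s_1(a)p_1(T_f)\big)$.

If $\xi=0$, then $s_r(y)$ is $D_r/r!$ times the $r$-th Newton polynomial in the Chern classes of $y$, because $H^*(BU;\mathbb Z)$ is torsion-free. The index formula [CW, Theorem 6.1] is (2) with $Y$ a point and $r=0$. So (2) also extends that formula to families, with torsion included.

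**Theorem B (all twists).** There is a map of $E_\infty$-rings $\mathrm{ch}:ku\to\mathcal H$ inducing $\mathbb Z[u]\subset\Lambda$ on homotopy groups, where $\mathcal H$ represents ordinary cohomology $H^*(-;\Lambda)$ with its cup product.

Consequently every twist $\alpha:X\to BGL_1(K)$ defines twisted cohomology groups $H^q(X,\alpha;\Lambda)$ and a multiplicative character
$$\mathrm{ch}:ku^q(X,\alpha)\to H^q(X,\alpha;\Lambda),$$
which is a rational isomorphism for finite complexes. There is a stable characteristic class $\hat A(V)\in H^0(X,-o(V);\Lambda)$ lifting the rational Â-class. For every twist $\alpha$ on $Y$ and every $a\in ku^q(X,f^*\alpha+o(T_f))$,
$$\mathrm{ch}(f_!a)=f_*\big(\mathrm{ch}(a)\,\hat A(T_f)\big)\quad\text{in }H^{q-d}(Y,\alpha;\Lambda).$$
No smaller subring of $\mathbb Q[u]$ can replace $\Lambda$.

Theorem B includes non-torsion twists and higher twists. For twists in $K(\mathbb Z,3)$, tensor with $\mathbb R$ and identify real twisted K-theory with twisted de Rham cohomology [AS]. This recovers the general formula of [CMW, CW].

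### Method

Deducing Riemann–Roch from a stable multiplicative character is formal, as in Dyer [Dy]. The work lies in constructing such a character integrally and compatibly with twists, and in computing it on Thom classes. The obvious integral lift of $\mathrm{Ch}$ does not satisfy (2), as §6 shows.

Theorem B uses the Tate construction $ku^{tC_p}$. Additive splittings of such spectra go back to Davis and Mahowald [DM], and their multiplicative structure at odd primes is studied by Devalapurkar and Raksit [DR]. Theorem A uses a form of the classical image-of-$J$ fibre sequence. Related $E_\infty$-rings appear in [DR].

## 2. Conventions and the formal step

Write $H=H\mathbb Z$ and $S[G]=\Sigma^\infty_+G$.

**Twisted cohomology.** For an $E_\infty$-ring $R$, a map $\alpha:X\to BGL_1R$ defines a bundle of $R$-modules. The group $R^q(X,\alpha)$ is $\pi_{-q}$ of its spectrum of sections. A map of $E_\infty$-rings induces maps of twisted cohomology that commute with products, suspension and extension by zero.

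We have $GL_1ku=GL_1K$. Tensor product of line bundles gives an $E_\infty$-map $S[\mathbb{CP}^\infty]\to ku$, and hence an infinite loop map $K(\mathbb Z,3)\to BGL_1ku$. This recovers the usual twisted K-theory with its products [ABG, HS].

**Push-forward.** An oriented bundle $V$ of rank $k$ has an ordinary Thom class $U_V^H$. It also has a natural twisted Thom class $U_V\in K^k(\mathrm{Th}\,V,o(V))$, which is the Atiyah–Bott–Shapiro class when $V$ is spin [CW, §5.1]. The class $U_V$ lifts uniquely to $ku$, since $\mathrm{Th}\,V$ is $(k-1)$-connected.

Embed $X$ in $Y\times\mathbb R^N$ over $f$. Let $\nu$ be the normal bundle, which is stably $-T_f$, and let $i:\nu\to Y\times\mathbb R^N$ be a tubular neighbourhood. The push-forwards are
$$f_!a=\Sigma^{-N}i_*(a\,U_\nu),\qquad f_*z=\Sigma^{-N}i_*(z\,U^H_\nu),$$
where $i_*$ is extension by zero.

Suppose $\mathrm{ch}$ is a stable multiplicative character with values in ordinary cohomology, possibly twisted. By the Thom isomorphism we can define $\rho(V)$ by $\mathrm{ch}(U_V)=\rho(V)U_V^H$. Then
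$$\mathrm{ch}(f_!a)=\Sigma^{-N}i_*\big(\mathrm{ch}(a)\rho(\nu)U_\nu^H\big)=f_*\big(\mathrm{ch}(a)\rho(\nu)\big). \tag{3}$$

**The universal flat twist.** Let $K_n=K(\mathbb Z/n,2)$. Let $T_n$ be the Thom spectrum, that is, the homotopy colimit, of the universal bundle of $ku$-modules over $K_n$:
$$T_n=ku\otimes_{S[K(\mathbb Z/n,1)]}S .$$
It is a connective $E_\infty$-ring of finite type. Its cohomology is a module over $H^*(K_n)$, and $ku\to H$ gives a class $\iota\in H^0(T_n;\mathbb Z)$.

A class in $ku^q(X,A;\beta\xi)$ determines a map $X/A\to\Sigma^qT_n$, and this assignment preserves products. So any map of homotopy ring spectra $T_n\to H\Lambda_n$ defines a natural stable multiplicative character.

The map $ku\to T_n$ is an equivalence after inverting $n$. Hence the rational Chern character extends uniquely to $\mathrm{Ch}:T_n\to H\mathbb Q[u]$. This is the character in (1), with $u=1$. Indeed, on twisted vector bundles both are characteristic classes for $U(N)/\mu_n$, and they agree on the rationally equivalent space $BU(N)$. Similarly, pulling back from $BSO$ to $BSpin$ gives the classical formula
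$$\mathrm{Ch}(U_V)=\hat A(V)^{-1}U_V^H. \tag{4}$$

**Bocksteins.** We use the following standard fact. Let $W$ be a connective spectrum of finite type. Suppose the homology of the Bockstein $\beta_p$ on $H^*(W;\mathbb F_p)$ has the same dimensions as $H^*(W;\mathbb Q)$. Then all torsion in $H^*(W;\mathbb Z_{(p)})$ is killed by $p$, every $\beta_p$-cycle lifts to $H^*(W;\mathbb Z_{(p)})$, and a $p$-local class is determined by its rational and mod $p$ images. By the Künneth theorem, the same holds for $W\wedge W$.

## 3. Proof of Theorem B

**Proposition 3.1.** There is a map of $E_\infty$-rings $ku\to\mathcal H$ inducing $\mathbb Z[u]\subset\Lambda$ on homotopy groups.

*Proof.* Give $ku$ the trivial $C_p$-action. The Tate construction $ku^{tC_p}$ is an $E_\infty$-$ku$-algebra [NS, §I.3], on which $\Delta=\mathrm{Aut}(C_p)$ acts.

Let $x$ be the complex orientation for which $\zeta=1+ux$ is the class of the standard line bundle. Then $[p](x)=(\zeta^p-1)/u$, and the usual formula for complex oriented theories gives
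$$\pi_*ku^{tC_p}=x^{-1}\mathbb Z[u][[x]]/([p](x))=\mathbb Z_p[\zeta][x^{\pm1}].$$
Here $\zeta$ is a primitive $p$-th root of unity and $x^{-1}=u/(\zeta-1)$. So
$$\pi_{2r}ku^{tC_p}=(\zeta-1)^{-r}\,\mathbb Z_p[\zeta]\,u^r.$$

The group $\Delta$ fixes $u$ and acts on $\mathbb Z_p[\zeta]$ as the Galois group. Its order is prime to $p$, so the homotopy groups of
$$L_p=\tau_{\ge0}\big((ku^{tC_p})^{h\Delta}\big)$$
are the invariants. Since $\zeta-1$ has valuation $1/(p-1)$, we get $\pi_{2r}L_p=p^{-\lfloor r/(p-1)\rfloor}\mathbb Z_p\,u^r$ for $r\ge0$. The odd groups vanish.

Put $L=\prod_pL_p$, so that $\pi_*L=\Lambda\otimes\hat{\mathbb Z}$. Define $\mathcal H=L\times_{L_{\mathbb Q}}ku_{\mathbb Q}$, a pullback of $E_\infty$-$ku$-algebras. Inside $\hat{\mathbb Z}\otimes\mathbb Q$, the subgroups $\hat{\mathbb Z}$ and $\mathbb Q$ span everything and intersect in $\mathbb Z$. The Mayer–Vietoris sequence therefore gives $\pi_*\mathcal H=\Lambda$. ∎

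The formal group law $x+y+uxy$ has logarithm $\sum_{r\ge0}(-u)^rx^{r+1}/(r+1)$. Its coefficients lie in $\Lambda$, because $r+1$ divides $m(r)$. Thus $\mathcal H$ has a complex orientation with additive formal group law. The next lemma, in the spirit of Boardman [Bo], then identifies $\mathcal H$.

**Lemma 3.2.** Let $E$ be a connective $E_\infty$-ring with $\pi_{\rm odd}E=0$ and $\pi_{2r}E\cong\mathbb Z$ for all $r\geq0$. Suppose $E$ has a complex orientation with additive formal group law. Then there is a map of homotopy ring spectra $\varphi:H\to E$, and $E\simeq H(\pi_*E)$ as homotopy ring spectra.

*Proof.* **Step 1: a unital map.** Every ring map from $MU$ to an even $E_2$-ring lifts to an $E_2$-map [CM]. So the additive orientation makes $E$ an associative $MU$-algebra, in which the polynomial generators $x_i$ of $\pi_*MU$ map to zero. The unit therefore extends over each $MU/x_i$. Multiplying these extensions gives a unital map
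$$\varphi:H\simeq\operatorname*{colim}_k\, MU/x_1\otimes_{MU}\cdots\otimes_{MU}MU/x_k\longrightarrow E .$$

Choose generators $g_r\in\pi_{2r}E$ with $g_0=1$. For any unital $\varphi$, the maps $g_r\varphi$ give an equivalence $\bigvee_r\Sigma^{2r}H\simeq E$. Let $\mathrm{pr}_r:E\to\Sigma^{2r}H$ be the projections.

It follows that $E^0(W)=\prod_rH^{2r}(W;\mathbb Z)$ for every spectrum $W$. The filtration $F^r=\prod_{i\ge r}H^{2i}(W;\mathbb Z)$ is complete. It comes from the Postnikov tower, so it is multiplicative and independent of $\varphi$.

**Step 2: the obstruction.** Let $\mu$ be the product of $H$. Suppose that $\varphi\mu-\varphi\times\varphi\in E^0(H\wedge H)$ lies in $F^r$ with $r\ge1$. Since $\mathrm{pr}_r\varphi=0$, its leading term is
$$c=-\mathrm{pr}_r\circ(\varphi\times\varphi)\in H^{2r}(H\wedge H;\mathbb Z).$$
It suffices to find $h\in H^{2r}(H;\mathbb Z)$ with
$$c=\mu^*h-h\times1-1\times h. \tag{5}$$
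Then the defect of $\varphi-g_r\varphi h$ lies in $F^{r+1}$, and iteration converges to a ring map. For a ring map $\varphi$, the equivalence of Step 1 is multiplicative.

Recall that $B=H_*(H;\mathbb F_p)$ is
$$\mathbb F_p[\zeta_1,\zeta_2,\dots]\otimes E[\tau_1,\tau_2,\dots],\quad \beta_p\tau_i=\pm\zeta_i\qquad(p\text{ odd}),$$
$$\mathbb F_2[\zeta_1^2,\zeta_2,\zeta_3,\dots],\quad \beta_2\zeta_{i+1}=\zeta_i^2,\quad|\zeta_i|=2^i-1\qquad(p=2).$$
Its Bockstein homology is $\mathbb F_p$ in degree zero. The integral cohomology groups of $H$ and $H\wedge H$ are finite in positive degrees. By §2, it is therefore enough to solve (5) modulo each prime $p$, with $h$ a Bockstein cycle.

**Step 3: the solution modulo $p$.** Both $H$ and $E$ are unital, associative and commutative. So the reduction $\bar c:B\otimes B\to\mathbb F_p$ is a normalized, graded-symmetric Hochschild cocycle. It defines a graded-commutative square-zero extension of $B$ by $\mathbb F_p$, placed in degree $2r$.

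The algebra $B$ is free, so this extension splits. We obtain $h:B_{2r}\to\mathbb F_p$ which satisfies (5) and vanishes on the listed generators.

It remains to show that $h\beta_p=0$. For $x,y$ of positive degree,
$$h\beta_p(xy)=\bar c\,\beta_p(x\otimes y)=0,$$
because $c$ is integral. On generators, $h\beta_p$ vanishes by the choice of $h$, except possibly for the values
$$h(\beta_2\zeta_{i+1})=h(\zeta_i^2)=\bar c(\zeta_i\otimes\zeta_i)=\langle\mathrm{pr}_r,z^2\rangle,\qquad z=\varphi_*\zeta_i,\quad i\ge2.$$
Here $z\in H_*(E;\mathbb F_2)$ has odd degree. The Dyer–Lashof relations $\beta_2Q^s=(s-1)Q^{s-1}$ and $Q^{|z|}z=z^2$ [BMMS, Theorem III.1.1] give $z^2=\beta_2Q^{|z|+1}z$. The integral class $\mathrm{pr}_r$ vanishes on Bockstein boundaries, so these values are zero too. ∎

*Proof of Theorem B.* Proposition 3.1 and Lemma 3.2 give the first assertion. Define $H^q(X,\alpha;\Lambda)=\mathcal H^q(X,\alpha)$, using the map $BGL_1ku\to BGL_1\mathcal H$.

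The map $ku\to\mathcal H\simeq H\Lambda$ is a rational equivalence. It lifts the Chern character, because maps to a rational spectrum are determined on homotopy groups.

Put $\hat A(V)=\rho(W)$, where $W$ is a bundle stably equal to $-V$. By (4) this lifts the rational Â-class. The Riemann–Roch formula is then (3). Minimality of $\Lambda$ is the case $n=1$ of Theorem A(3), proved in §6. ∎

## 4. Proof of Theorem A(1)

We must lift $\mathrm{Ch}$ to a map of homotopy ring spectra $T_n\to H\Lambda_n$.

The groups $H^{2r}(T_n;\mathbb Z)$ are finitely generated. So a family of $p$-local classes, one for each prime and all with rational image $D_r\mathrm{Ch}_r$, comes from a unique integral class $s_r$. Multiplicativity is a set of identities in $H^*(T_n\wedge T_n;\mathbb Z)$, and these can be checked at each prime.

We therefore localize everything at a prime $p$. There are three cases.

### 4.1. The case $p\nmid n$

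Here $T_n\simeq ku$ and $\Lambda_n=\Lambda$, so the map of Theorem B suffices.

### 4.2. The case $p\mid n$, with $p$ odd or $4\mid n$

Put $k=1+n$. Under these hypotheses,
$$v_p(k^i-1)=v_p(n)+v_p(i)\qquad(i\ge1). \tag{6}$$

**A ring over which the twist is defined.** By Snaith's theorem [Sn], the $E_\infty$-map $S[\mathbb{CP}^\infty]\to K$ becomes an equivalence after inverting the Bott class. Multiplication by $k$ on $K(\mathbb Z_{(p)},2)$ therefore induces an $E_\infty$-automorphism $\psi$ of $K$, and hence of $ku$, with $\psi(u)=k\cdot u$.

Multiplication by $k$ acts on the exact sequence
$$0\to\mathbb Z_{(p)}\xrightarrow{\,n\,}\mathbb Z_{(p)}\to\mathbb Z_{(p)}/n\to0,$$
and it is the identity on the quotient. So the $E_\infty$-map $S[K(\mathbb Z/n,1)]\to ku$ is $\mathbb Z$-equivariant, where $\mathbb Z$ acts trivially on the source and by $\psi$ on the target. As the source is connective, the map factors through the $E_\infty$-ring
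$$j=\tau_{\ge0}(ku^{h\mathbb Z}).$$
We have $\pi_0j=\mathbb Z_{(p)}$, and the higher homotopy groups of $j$ are finite.

Define the $E_\infty$-$H$-algebra $M=ku\otimes_jH$. The composite $S[K(\mathbb Z/n,1)]\to j\to H$ factors through the augmentation to $S$, because a map from a connective $E_\infty$-ring to a discrete one is determined on $\pi_0$. We obtain an $E_\infty$-map
$$T_n=ku\otimes_{S[K(\mathbb Z/n,1)]}S\longrightarrow ku\otimes_jH=M. \tag{7}$$

**The homotopy of $M$.** The map $\psi-1:ku\to ku$ is $j$-linear and is zero on $\pi_0$. It therefore lifts to a $j$-linear map
$$\theta:ku\to\tau_{\ge2}ku\simeq\Sigma^2ku,\qquad\theta(u^r)=(k^r-1)u^{r-1}.$$
The fibre of $\theta$ is the connective cover of the fibre of $\psi-1$, which is $j$. Applying $-\otimes_jH$ gives a cofibre sequence
$$H\longrightarrow M\xrightarrow{\ \theta\ }\Sigma^2M .$$
Hence $\pi_0M=\mathbb Z_{(p)}$ and $\pi_1M=0$, and $\theta:\pi_iM\to\pi_{i-2}M$ is an isomorphism for $i\ge2$. In particular $\pi_*M$ is even and torsion-free.

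Since $j_{\mathbb Q}=H\mathbb Q$, the ring $\pi_*M$ embeds in $\pi_*ku_{\mathbb Q}=\mathbb Q[u]$. The formula for $\theta$ and (6) now give
$$\pi_{2r}M=\mathbb Z_{(p)}\,\frac{u^r}{\prod_{i=1}^r(k^i-1)}=\mathbb Z_{(p)}\,\frac{u^r}{n^rr!}.$$
So $M$ is an $H$-algebra whose homotopy ring is $\Lambda_n$, which is degreewise free. It follows that $M\simeq H\Lambda_n$ as a homotopy ring spectrum, by an $H$-linear equivalence. The map (7) is the required lift.

For later use, note that $\theta^r$ followed by the truncation $\Sigma^{2r}M\to\Sigma^{2r}H$ is $H$-linear and is an isomorphism on $\pi_{2r}$. Up to a unit, it is thus the $r$-th projection. Also, $\theta$ is linear over $S[K(\mathbb Z/n,1)]$, so it is a map of bundles of spectra over $K_n$. It induces a map $\theta:T_n\to\Sigma^2T_n$ compatible with (7). Therefore
$$s_r=(\text{unit})\cdot(\theta^*)^r\iota,\qquad\text{and }\theta^*\text{ is }H^*(K_n)\text{-linear}. \tag{8}$$

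### 4.3. The case $p=2$, $n\equiv2 \pmod 4$

This case is needed for (1), and (6) fails in it. Let $\bar\xi\in H^2(K_n;\mathbb F_2)$ be the nonzero class.

**Lemma 4.1.** The $Sq^1$-homology of $H^*(T_n;\mathbb F_2)$ has the same dimensions as $H^*(T_n;\mathbb Q)$, namely one in each even degree $\ge0$ and zero otherwise.

*Proof.* Let $T$ be the Thom spectrum of the universal bundle of $ku$-modules over $K(\mathbb Z,3)$. It is an $E_\infty$-$ku$-algebra. Over the bottom cell $S^3$, the Thom spectrum is the cofibre of $\pm u:\Sigma^2ku\to ku$. Hence $u=0$ in $\pi_2T$, and multiplication by $u$ on $T$ is null. It follows that
$$T\vee\Sigma^3T\simeq T/u\simeq T\otimes_{ku}H\simeq H\wedge K(\mathbb Z,3)_+ .$$

By Serre's computation, $H^*(K(\mathbb Z,3);\mathbb F_2)=\mathbb F_2[x_1,x_2,\dots]$ with $|x_i|=2^i+1$, $Sq^1x_1=0$ and $Sq^1x_{i+1}=x_i^2$. Its $Sq^1$-homology has basis $1,x_1$. The $Sq^1$-homology of $H$ is $\mathbb F_2$ in degree zero. By the splitting above, the same is true of $T$.

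The fibre of $K_n\to K(\mathbb Z,3)$ is $\mathbb{CP}^\infty$, and the powers of $\bar\xi$ restrict to a basis of its cohomology. By Leray–Hirsch,
$$H^*(T_n;\mathbb F_2)=\bigoplus_{i\ge0}\bar\xi^{\,i}\,H^*(T;\mathbb F_2).$$
The class $Sq^1\bar\xi$ comes from $K(\mathbb Z,3)$. So $Sq^1(\bar\xi^iz)=\bar\xi^iSq^1z$ modulo lower powers of $\bar\xi$. Filtering by powers of $\bar\xi$ bounds the $Sq^1$-homology above by $\mathbb F_2[\bar\xi]$. Rational cohomology gives the matching lower bound. ∎

The fibre $\mathbb{CP}^\infty\to K_n$ carries a trivialization of the K-theory twist. This gives a twisted line bundle $\lambda$, and so a map $\lambda:S[\mathbb{CP}^\infty]\to T_n$. Pulling back along the degree-$n$ self-map of $\mathbb{CP}^\infty$ trivializes the flat twist and turns $\lambda$ into a Hopf bundle. Hence, for a generator $c\in H^2(\mathbb{CP}^\infty;\mathbb Z)$,
$$\mathrm{Ch}(\lambda)=e^{uc/n}. \tag{9}$$
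This formula holds for every $n$.

The 2-local ring $\Lambda_n$ has the divided-power basis $\gamma_r=u^r/(n^rr!)$. Define a mod 2 character by
$$\sigma=\sum_r\sigma_r\gamma_r=\Big(\sum_r\bar\xi^{\,r}\gamma_r\Big)\big(\iota+\gamma_1Sq^2\iota\big)\in H^0(T_n;\Lambda_n/2). \tag{10}$$

This character is multiplicative. The first factor is exponential in $\bar\xi$, and twists add under products. The second factor is multiplicative by the Cartan formula, since $Sq^1\iota=0$ and $\gamma_1^2=2\gamma_2=0$. Its components are
$$\sigma_{2i}=\bar\xi^{\,2i}\iota,\qquad\sigma_{2i+1}=\bar\xi^{\,2i}(\bar\xi\iota+Sq^2\iota).$$

We claim that all $\sigma_r$ are $Sq^1$-cycles. It suffices to treat $\sigma_1$. By the Serre spectral sequence, $H^2(T_n;\mathbb F_2)$ is spanned by $\bar\xi\iota$ and $Sq^2\iota$. It contains a nonzero cycle, by Lemma 4.1. The twisted Thom class of the universal oriented bundle pulls both spanning classes back to $w_2U^H$, and $Sq^1(w_2U^H)=w_3U^H\neq0$. So neither is a cycle, and their sum $\sigma_1$ must be one.

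By Lemma 4.1, $\sigma_r$ lifts to a class $t_r\in H^{2r}(T_n;\mathbb Z_{(2)})$. Since $\lambda^*\sigma_r=c^r$ modulo 2, we can rescale $t_r$ by a 2-local unit so that $\lambda^*t_r=c^r$. The group $H^{2r}(T_n;\mathbb Q)$ is one-dimensional, so (9) shows that $\sum_rt_r\gamma_r$ lifts $\mathrm{Ch}$.

This lift is multiplicative both rationally and modulo 2. Classes on $T_n\wedge T_n$ are determined by these two images, by Lemma 4.1 and §2. So the lift is multiplicative. This completes the proof of Theorem A(1). ∎

## 5. Proof of Theorem A(2)

Let $n$ be even. The series $\hat A^{-1}$ is the multiplicative sequence of
$$g(x)=\frac{\sinh(ux/2)}{ux/2}=\sum_{i\ge0}\frac{u^{2i}x^{2i}}{4^i(2i+1)!}.$$
For odd $p$ we have $v_p((2i+1)!)\le\lfloor2i/(p-1)\rfloor$. For $p=2$ we have $v_2(4^i(2i+1)!)\le v_2(n^{2i}(2i)!)$. So $g$ has coefficients in $\Lambda_n$. Since its constant term is 1, so do $\hat A^{-1}$ and $\hat A$.

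**Proposition 5.1.** For oriented bundles $V$ and $W$, the following hold in $H^0(-;\Lambda_n)$:
$$\rho(V)=\hat A(V)^{-1},\qquad\hat A(V\oplus W)=\hat A(V)\hat A(W).$$

*Proof.* All torsion in the integral cohomology of $BSO(k)$ and $BSO(k)\times BSO(l)$ has order 2. Both identities hold rationally, the first by (4). It remains to check them modulo 2. We have
$$g(x)=\sum_i\frac{(n/2)^{2i}}{2i+1}\,\gamma_{2i}\,x^{2i}.$$

*Suppose $n\equiv2\pmod4$.* Then $g(x)\equiv G(x^2)$, where $G(z)=\sum_i\gamma_{2i}z^i$. Since $\binom{2i+2l}{2i}\equiv\binom{i+l}{i}\pmod 2$, we have $G(z+z')\equiv G(z)G(z')$. Therefore
$$\hat A(V)^{-1}\equiv G(p_1(V))\equiv G(w_2(V)^2).$$
This is multiplicative in $V$, because $w_2$ is additive on oriented bundles. On the other hand, (10) and $Sq^2U^H=w_2U^H$ give
$$\rho(V)\equiv\Big(\sum_rw_2^r\gamma_r\Big)(1+\gamma_1w_2)=\sum_r(1+r)\,w_2^r\gamma_r\equiv G(w_2^2).$$

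*Suppose $4\mid n$.* Then $g\equiv1$, so $\hat A\equiv1$, and we must show that $\rho\equiv1$.

The restriction of $\theta^*\iota$ to $ku$ is rationally $n\,\mathrm{Ch}_1$. The group $H^2(ku;\mathbb Z_{(2)})$ is torsion-free, since $H_1(ku;\mathbb Z)=0$, and it contains $2\mathrm{Ch}_1$. So this restriction vanishes modulo 2.

By the Serre spectral sequence, $\theta^*\iota\equiv\epsilon\,\bar\xi\iota$ for some $\epsilon\in\mathbb F_2$, where $\bar\xi$ again generates $H^2(K_n;\mathbb F_2)$. By (8), $s_r\equiv\epsilon\,\bar\xi^{\,r}\iota$ for $r\ge1$. For the Thom class, $\bar\xi$ pulls back to $\frac n2w_2\equiv0$. Hence $\rho\equiv1$. ∎

The proposition gives $\rho(\nu)=\hat A(\nu)^{-1}=\hat A(T_f)$, so (3) is the first formula of Theorem A(2). For the second, multiply by $\hat A(Y)$ and use the projection formula together with $\hat A(T_f)\,f^*\hat A(Y)=\hat A(X)$. ∎

## 6. Optimality, and a torsion example

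*Proof of Theorem A(3).* Parts 1 and 2 show that $D_r$ suffices in both assertions. We show that its full $p$-part is needed, for each prime $p$.

For the second assertion, note that any oriented bundle $V$ and any flat twist on a closed manifold $X$ can occur as $T_f$ and $f^*\xi+w(T_f)$. Take $Y$ to be the sphere bundle of $W\oplus\mathbb R$, with $W$ a complement of $V$. Take $f$ to be the canonical section, and $\xi$ to be pulled back from $X$.

*If $p\mid n$,* take $a=\lambda$ on $\mathbb{CP}^r$ and $V=0$. By (9), $\int\mathrm{Ch}_r(a)=\pm1/(n^rr!)$. This proves both assertions at $p$.

*If $p\nmid n$,* write $r=k(p-1)+l$ with $0\le l<p-1$, so that $v_p(D_r)=k$.

For the first assertion, work on $(\mathbb{CP}^p)^k\times(\mathbb{CP}^1)^l$. Let $a$ be the product of the orientation classes $x\in ku^2(\mathbb{CP}^p)$ and the Hopf bundles on the factors $\mathbb{CP}^1$. Since $\mathrm{Ch}(x)=(e^{uc}-1)/u$, we get $\int\mathrm{Ch}_r(a)=\pm(p!)^{-k}$.

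For the second assertion $n$ is even, so $p$ is odd. Work on $(\mathbb{CP}^{p-1})^k\times(\mathbb{CP}^1)^l$. Let $V$ be the sum of the Hopf bundles on the first $k$ factors, and let $a$ be the product of the Hopf bundles on the rest. Then $\int\mathrm{Ch}(a)\hat A(V)=\pm b^ku^r$, where $b$ is the coefficient of $x^{p-1}$ in $(x/2)/\sinh(x/2)$.

The reciprocal series is $p$-integral below degree $p-1$, and its coefficient in degree $p-1$ is $1/(2^{p-1}p!)$. So $v_p(b)=-1$, as required. ∎

**Example: the obvious integral lift fails.** Let $n=2$. For a twisted vector bundle $a$, the Adams operation $\psi^2a$ is untwisted. Its third Newton class $N_3(\psi^2a)$ is a natural integral lift of $48\,\mathrm{Ch}_3(a)=D_3\mathrm{Ch}_3(a)$. We show that it cannot replace $s_3$ in (2).

Consider the double cover $f:\mathbb{RP}^7\times S^7\to\mathbb{RP}^7\times\mathbb{RP}^7$. The extension $Q_8\to(\mathbb Z/2)^2$ defines a flat twist on the base, and the two-dimensional representation of $Q_8$ defines a twisted bundle $E$. This representation is induced from $\mathbb Z/4$, so $E=f_!a$ for a twisted line bundle $a$.

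Comparing characters gives $\psi^2E=L_1+L_2+L_1L_2-1$, where $L_1,L_2$ are the nontrivial complex line bundles on the two factors. With $x_i=c_1(L_i)$,
$$N_3(\psi^2f_!a)=x_1^3+x_2^3+(x_1+x_2)^3=x_1^2x_2+x_1x_2^2\ne0 .$$
But $f_*$ vanishes on $H^6(\mathbb{RP}^7\times S^7;\mathbb Z)$, since this group is generated by $f^*x_1^3$ and $f_*f^*=2$. Thus $N_3(\psi^2f_!a)\neq f_*N_3(\psi^2a)$, whereas Theorem A gives $s_3(f_!a)=f_*s_3(a)$. Rational Riemann–Roch cannot distinguish these two lifts.
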